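\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cl}[1]{\texttt{#1}}
\newcommand{\Co}{{\rm Co}}
\newcommand{\Fi}{{\rm Fi}}
\newcommand{\Sy}{{\rm Sp}}
\newcommand{\Ma}{{\rm M}}
\newcommand{\Li}{{\rm L}}
\newcommand{\Un}{{\rm U}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Soluble subgroups of the Baby Monster and the Monster]{On intersections of soluble subgroups of the Baby Monster and the Monster}
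\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Baby Monster or the Monster, and let $H$ and $K$ be soluble subgroups of $G$. We prove that $H \cap K^g=1$ for more than half of the elements $g \in G$. In particular, the Baby Monster has base size $2$ on the cosets of every nontrivial soluble subgroup. This solves a problem of Burness and completes the calculation, for every almost simple sporadic group, of the largest base size of a transitive action with soluble point stabiliser. It also shows that the two largest sporadic groups have soluble regularity number $2$. The proof is probabilistic and needs no new machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $H$ be a core-free subgroup of a finite group $G$. The \emph{base size} $b(G,H)$ is the least number of conjugates of $H$ with trivial intersection. For an almost simple sporadic group $G$ and a maximal subgroup $H$, it was determined by Burness, O'Brien and Wilson \cite{BOW}, apart from two cases that were settled in \cite{NNOW}. Here we are concerned with soluble subgroups, which need not be maximal, and with the invariant
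\[
s(G) = \max\{b(G,H) \,:\, \mbox{$H$ is a core-free soluble subgroup of $G$}\}.
\]
Interest in $s(G)$ comes from Vdovin's conjecture that $s(G) \leqs 5$ whenever $G$ has trivial soluble radical. See \cite{B21} for the case of maximal subgroups, and the recent preprint \cite{Five} for the general problem.

Burness \cite{Bur} proved that $s(G) \leqs 3$ for every almost simple sporadic group. He found the exact value in all cases except the Baby Monster $\BB$, which is posed as an open problem in \cite[Remark 4.12]{Bur}. We show that $s(\BB)=2$. Together with \cite[Theorem 2]{Bur}, this gives the following complete result.

\begin{theorem}\label{t:main1}
For every almost simple sporadic group $G$ with socle $G_0$ we have
\[
s(G) = \left\{ \begin{array}{ll}
3 & \mbox{if $G_0 \in \{\Ma_{11}, \Ma_{12}, \Ma_{22}, \Ma_{23}, \Ma_{24}, {\rm J}_{2}, \Co_{2}, \Fi_{22}, \Fi_{23}\}$} \\
2 & \mbox{otherwise.}
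\end{array}\right.
\]
\end{theorem}

We will prove more than this. Following Anagnostopoulou-Merkouri and Burness \cite{AB}, let $R_{\rm sol}(G)$ be the least $k$ such that any $k$ core-free soluble subgroups of $G$ have conjugates with trivial intersection. Thus $s(G) \leqs R_{\rm sol}(G)$. They show that $R_{\rm sol}(G) \leqs 3$ for all almost simple sporadic groups, and they leave the exact value open for eight socles, including $\BB$ and the Monster $\MM$.

\begin{theorem}\label{t:main2}
Let $G = \BB$ or $\MM$ and let $H$ and $K$ be soluble subgroups of $G$. Then
\[
|\{g \in G \,:\, H \cap K^g = 1\}| > \frac{1}{2}|G|.
\]
In particular, $s(G) = R_{\rm sol}(G) = 2$.
\end{theorem}

\begin{remk}
Let $G=\BB$ or $\MM$ and let $H \ne 1$ be a soluble subgroup.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] By Theorem \ref{t:main2}, each point of $G/H$ forms a base with more than half of the points. So any two vertices of the Saxl graph, as defined in \cite{BG}, have a common neighbour.
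\item[(b)] The group $H$ has more than $|G|/(2|H|^2)$ regular orbits on $G/H$. For $G = \BB$, Breuer's bound $|H|<3 \cdot 10^{13}$ from \cite{Breuer} shows that there are always more than two million.
\item[(c)] For nilpotent subgroups $H$ and $K$ of a sporadic group, the existence of an element $g$ with $H \cap K^g=1$ is a theorem of Zenkov. Burness and Huang \cite{BH} give a probabilistic proof.
\item[(d)] We do not determine $R_{\rm sol}$ for the other six socles left open in \cite{AB}, namely $\Co_1$, ${\rm HN}$, ${\rm J}_4$, ${\rm Ly}$, ${\rm Th}$ and $\Fi_{24}'$.
\end{itemize}
\end{remk}

As in \cite{AB,Bur}, we use the probabilistic method of Liebeck and Shalev \cite{LSh}. Several maximal subgroups of $\BB$ have base size greater than $2$, so the method has to be applied to the soluble subgroups themselves, and the main task is to bound their numbers of involutions without listing them. We first do this in the involution centraliser $2^{1+22}.\Co_2$. Most of the other large $2$-local subgroups are then handled by comparison with a Sylow $2$-subgroup. The Baby Monster is treated in Section \ref{s:baby}, and the resulting estimates are applied to the Monster in Section \ref{s:monster}.

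Our notation for groups and their conjugacy classes follows \cite{Bur} and the \textsc{Atlas} \cite{Atlas}. Class sizes, character values and maximal subgroups quoted without a reference are taken from \cite{Atlas}, as updated in \cite{Wil}. Some of the results we quote were originally obtained by computer. We write $i_r(X)$ for the number of elements of order $r$ in $X$, and $m(X)$ for the number of elements of odd prime order. Inequalities between vectors are read coordinatewise.

\section{Proof of Theorem \ref{t:main2}, $G = \BB$}\label{s:baby}

For a subgroup $H$ of a finite group $G$, define
\[
q(H) = \sum_{\CC} \frac{|\CC \cap H|^2}{(r_{\CC}-1)|\CC|},
\]
where $\CC$ runs over the $G$-classes of elements of prime order and $r_{\CC}$ is the order of the elements in $\CC$. Let $q_2(H)$ and $q_{2'}(H)$ be the contributions from involutions and from elements of odd order. These functions are increasing in $H$, so we may always replace $H$ by a soluble overgroup. The next lemma is a variant of \cite[Lemma 2.1]{AB}; a similar reduction from tuples to single subgroups is used in \cite{BW}.

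\begin{lem}\label{l:prob}
If $H,K \leqs G$, then the proportion of $g \in G$ with $H \cap K^g \ne 1$ is at most $\sqrt{q(H)q(K)}$.
\end{lem}

\begin{proof}
The average number of subgroups of prime order in $H \cap K^g$ is
\[
\sum_{\CC} \frac{|\CC \cap H|\,|\CC \cap K|}{(r_{\CC}-1)|\CC|}.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

So for the Baby Monster it is enough to prove the following.

\begin{thm}\label{t:baby}
If $H$ is a soluble subgroup of $\BB$, then $q(H)<1/2$.
\end{thm}

\subsection{Preliminaries}\label{ss:prel}

We use two standard facts repeatedly. First, let $\CC=x^G$ and $\DD=y^G$. The $G$-orbits on commuting pairs give a bijection from the $C_G(x)$-classes in $\DD \cap C_G(x)$ to the $C_G(y)$-classes in $\CC \cap C_G(y)$, which multiplies class sizes by $|\CC|/|\DD|$. We refer to this as \emph{double counting}. Second, let $N$ be a normal $p$-subgroup of $X$ and let $x \in X$ have prime order $r \ne p$. Then $Nx$ contains exactly $|N:C_N(x)|$ elements of order $r$, and this index is the product of the orders $|[U,x]|$ over the chief factors $U$ of $X$ in $N$.

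For an element $x$ of a finite group $L$, put
\[
\varphi(L,x) = \max\{ |x^L \cap X|/|x^L| \,:\, \mbox{$X \leqs L$ soluble}\}.
\]

\begin{lem}\label{l:phi}
If $x \in K \leqs L$ and $N \trianglelefteq K$, then $\varphi(L,x) \leqs \varphi(K/N,Nx)$.
\end{lem}

\begin{proof}
Let $X \leqs L$ be soluble. Then $|x^L \cap X|/|x^L|$ is the average of $|x^K \cap X^g|/|x^K|$ over $g \in L$. The map $x^K \to (Nx)^{K/N}$ has fibres of equal size, so each term is at most $\varphi(K/N,Nx)$.
\end{proof}

\begin{lem}\label{l:comp}
Let $N \trianglelefteq M \leqs L$ and $X \leqs M$. Suppose that $N \leqs Y_j \leqs M$ and $\lambda_j \geqs 0$ satisfy
\[
|\DD \cap XN/N| \leqs \sum_j \lambda_j |\DD \cap Y_j/N|
\]
for each class $\DD$ of elements of order at most $2$ in $M/N$. Then $|\CC \cap X| \leqs \sum_j \lambda_j|\CC \cap Y_j|$ for each class $\CC$ of involutions in $L$.
\end{lem}

\begin{proof}
The number $|\CC \cap Nx|$ depends only on the class $\DD$ of $Nx$. Multiply the given inequality by this number and sum over $\DD$.
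\end{proof}

\begin{lem}\label{l:extra}
Let $x$ be an element with $x^2=1$ that normalises an extraspecial group $P$ of order $2^{1+2n}$. Put $U=P/Z(P)$ and $e = \dim [U,x]$. Then $i_2(Px) \leqs 2^{2n-e}+2^n$.
\end{lem}

\begin{proof}
If $u \in P$ and $(ux)^2=1$, then the image $\bar{u}$ lies in $C_U(x)$. On this subspace the map $\bar{u} \mapsto (ux)^2 = u^2[u,x]$ is a quadratic form whose polar form is the commutator form. The space has dimension $2n-e$ and the radical of the polar form is $[U,x]$. So the quadratic form has at most $2^{2n-e-1}+2^{n-1}$ zeros.
\end{proof}

We also need Breuer's calculation \cite{Breuer} of the largest order of a soluble subgroup of each almost simple sporadic group. The upper bounds in Table \ref{tab:orders} will suffice.

\begin{table}[ht]
\[
\begin{array}{cccccccc} \hline
{\rm HS}{:}2 & \Ma_{23}, {\rm McL} & {\rm Suz}{:}2, {\rm Th} & {\rm HN}{:}2, \Fi_{22}{:}2 & \Co_1 & \Fi_{24} & \BB & \MM \\ \hline
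4000 & 2 \cdot 10^4 & 10^6 & 1.1 \cdot 10^7 & 8.5 \cdot 10^7 & 6 \cdot 10^{10} & 3 \cdot 10^{13} & 2.85 \cdot 10^{15} \\ \hline
\end{array}
\]
\caption{Upper bounds on the orders of soluble subgroups}\label{tab:orders}
\end{table}

For the rest of Section \ref{s:baby}, let $G=\BB$. We have
\[
\begin{array}{lll}
|\cl{2A}| = 13571955000, & |\cl{2C}| = 156849238149120000, & |\cl{3A}|>1.07 \cdot 10^{19}, \\
|\cl{2B}| = 11707448673375, & |\cl{2D}| = 355438141723665000, & |\cl{3B}|>6.3 \cdot 10^{22},
\end{array}
\]
and every other class of elements of prime order has size greater than $9.3 \cdot 10^{24}$. In particular, $q_{2'}(H) \leqs m(H)^2/(2.14 \cdot 10^{19})$. The normalisers of the subgroups of order $3$ are
\[
N(\cl{3A}) = S_3 \times \Fi_{22}{:}2, \qquad N(\cl{3B}) = 3^{1+8}.2^{1+6}.\Un_4(2).2.
\]
By the theorem of Meierfrankenfeld and Shpectorov \cite{Mei,MS}, every $2$-local subgroup of $G$ is conjugate to a subgroup of one of the following:
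\[
\begin{array}{lll}
M_1 = 2.{}^2E_6(2){:}2, & N_1 = 2^{1+22}.\Co_2, & N_5 = [2^{30}].\Li_5(2), \\
M_2 = (2^2 \times F_4(2)){:}2, & N_2 = 2^{2+10+20}.(\Ma_{22}{:}2 \times S_3), & N_8 = 2^{9+16}.\Sy_8(2). \\
M_3 = S_4 \times {}^2F_4(2), & N_3 = [2^{35}].(\Li_3(2) \times S_5), &
\end{array}
\]
Here $M_1$ and $M_2$ are the centralisers of involutions in \cl{2A} and \cl{2C}. Each $N_k$ is the normaliser of an elementary abelian group $W_k$ of order $2^k$ whose involutions lie in \cl{2B}.

The following information on fusion is recorded in \cite[Sections 3 and 4.1]{Bur} (see also \cite{BMW}). The five classes of involutions in ${}^2E_6(2){:}2$ are labelled $\cl{2A}', \ldots, \cl{2E}'$, where the first three are inner and $\cl{2A}'$ consists of long root elements. The two preimages in $M_1$ of such an involution lie in the following $G$-classes:
\begin{equation}\label{e:lift}
\cl{2A}' : \cl{2A},\cl{2B}; \quad \cl{2B}' : \cl{2B},\cl{2D}; \quad \cl{2C}' : \cl{2D},\cl{2D}; \quad \cl{2D}' : \cl{2A},\cl{2C}; \quad \cl{2E}' : \cl{2C},\cl{2D}.
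\end{equation}
Let $\mathcal{T}$ be the class of involutions in $\MM$ with centraliser $2.\BB$. Both lifts to $2.\BB$ of a \cl{2A} involution lie in $\mathcal{T}$, as does exactly one lift of a \cl{2B} involution, and there are no other noncentral elements of $\mathcal{T}$ in $2.\BB$. The class \cl{3B} of $\BB$ fuses to the class \cl{3B} of $\MM$.

Finally, the nine orbits of $\MM$ on $\mathcal{T} \times \mathcal{T}$ (see \cite{GMS}) give the number of ways to write $1 \ne g \in \MM$ as a product of two elements of $\mathcal{T}$. It is zero unless $g$ lies in one of the following $\MM$-classes:
\begin{equation}\label{e:const}
\begin{array}{cccccccc}
\cl{2A} & \cl{2B} & \cl{3A} & \cl{3C} & \cl{4A} & \cl{4B} & \cl{5A} & \cl{6A} \\ \hline
27143910000 & 196560 & 920808 & 3 & 1104 & 4 & 5 & 6
\end{array}
\end{equation}

\subsection{Some small groups}\label{ss:small}

The \emph{rank} of an involution $x \in {\rm GL}_n(2)$ is the rank of $x-1$.

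\begin{lem}\label{l:lin}
Let $X \leqs {\rm GL}_n(2)$ be soluble.
\begin{itemize}
\item[{\rm (i)}] If $X$ is irreducible, then it lies in $7{:}3$ if $n=3$, in $S_3 \wr S_2$ or $15{:}4$ if $n=4$, and in $31{:}5$ if $n=5$. For $n=4$ it has at most $6$ involutions of rank $1$ and $15$ of rank $2$.
\item[{\rm (ii)}] Suppose that the natural module is a direct sum of irreducible $X$-modules of even dimension. If $n=6$, then $|X| \leqs 1296$ and the numbers of involutions of ranks $1,2,3$ are at most $9,45,108$. If $n=8$, then $m(X) \leqs 3888$ and the numbers of involutions of ranks $1,2,3,4$ are at most $12,90,324,513$.
\end{itemize}
\end{lem}

\begin{proof}
By the structure theory of primitive soluble linear groups \cite[Sections 1 and 2]{MW}, such a subgroup of ${\rm GL}_d(2)$ with $d \leqs 8$ lies in $\Gamma_d = \Gamma{\rm L}_1(2^d)$, or else $d=6$ and it lies in $3^{1+2}{:}{\rm GL}_2(3)$. So an irreducible soluble group of even degree at most $8$ lies in one of the groups below. For each of them we give the polynomial $\sum_{x^2=1}T^{{\rm rank}(x)}$.
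\[
\begin{array}{ll}
\Gamma_{2d} \;\; (d \leqs 4) & 1+(2^d+1)T^d \\
S_3 \wr S_2 & 1+6T+15T^2 \\
S_3 \wr S_3 & 1+9T+45T^2+81T^3 \\
S_3 \wr S_4 & 1+12T+90T^2+324T^3+513T^4 \\
\Gamma_3 \wr S_2 & 1+21T^3 \\
\Gamma_4 \wr S_2 & 1+10T^2+85T^4 \\
3^{1+2}{:}{\rm GL}_2(3) & 1+9T^2+108T^3
\end{array}
\]
These polynomials multiply over direct products, which gives the bounds on involutions. The bound on $|X|$ is clear. For $n=8$ we have $m(S_3 \wr S_4)=296$, and every product not contained in $S_3 \wr S_4$ has order at most $7776$ and a subgroup of index $2$.
\end{proof}

When the involution classes $\CC_1, \CC_2, \ldots$ of an ambient group have been listed, we write $\nu(X) = (|\CC_1 \cap X|, |\CC_2 \cap X|, \ldots)$.

The maximal soluble subgroups of $S_6$ are $S_4 \times S_2$, $S_2 \wr S_3$, $S_3 \wr S_2$ and $5{:}4$. They contain
\[
(s,d,t) = (7,9,3),\; (3,9,7),\; (6,9,6),\; (0,5,0)
\]
single, double and triple transpositions. Those of $S_5$ are $S_4$, $S_3 \times S_2$ and $5{:}4$, with $(s,d) = (6,3)$, $(4,3)$ and $(0,5)$.

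The involution classes of $\Sy_6(2)$ are $b_1,a_2,c_2,b_3$, of sizes $63$, $315$, $945$ and $3780$. As usual, the subscript is the rank, and $x$ has type $a$ if every vector is orthogonal to its image under $x$.

\begin{lem}\label{l:sp6}
If $X \leqs \Sy_6(2)$ is soluble, then $\nu(X) \leqs (15,45,113,228)$, $|X| \leqs 4608$ and $m(X) \leqs 1296$. For a Sylow $2$-subgroup we have $\nu=(7,27,41,68)$, and for the stabiliser of a $1$-space we have $\nu = (31,75,225,420)$.
\end{lem}

\begin{proof}
Let $P_k$ be the stabiliser of a totally isotropic $k$-space. Counting fixed subspaces, we get
\[
\nu(P_1) = (31,75,225,420), \;\; \nu(P_2) = (15,43,81,228), \;\; \nu(P_3) = (7,91,105,196).
\]
Also $\nu(O_2(P_1)) = (1,15,15,0)$ and $\nu(O_2(P_3)) = (7,7,21,28)$. The $21$ involutions of $\Li_3(2)$ are conjugate and five lie in a Sylow $2$-subgroup, so the Sylow count follows from the counts for $P_3$.

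The group $P_2=[2^7]{:}(S_3 \times S_3)$ satisfies the required bounds. If $X \leqs P_1 = 2^5{:}S_6$, then its image contains at most $7/15$ of each class of involutions in $S_6$. So $\nu(X) \leqs (15,43,113,196)$, $|X| \leqs 2^5 \cdot 72$ and $m(X) \leqs 2^5 \cdot 8$. If $X$ lies in no conjugate of $P_1$ or $P_2$, but lies in $P_3$, then $X \leqs 2^6{:}7{:}3$ and the bounds hold. Otherwise every minimal $X$-invariant subspace is nondegenerate and Lemma \ref{l:lin}(ii) applies.
\end{proof}

The involution classes of $\Ma_{22}{:}2$ have sizes $1155$, $330$ and $1386$. Their elements fix $6$, $8$ and $0$ of the $22$ points.

\begin{lem}\label{l:m22}
If $X \leqs \Ma_{22}{:}2$ is soluble, then $\nu(X) \leqs (51,36,42)$ and $m(X) \leqs 256$. The values of $\nu$ on a Sylow $2$-subgroup and on $2^4{:}S_6$, $2^5{:}S_5$ and $2 \times 2^3{:}\Li_3(2)$ are
\[
(35,18,18), \quad (195,90,90), \quad (115,50,66), \quad (91,50,42).
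\]
\end{lem}

\begin{proof}
Let $M$ be one of the three maximal subgroups in the statement, and suppose that $O_2(M) \leqs X \leqs M$. Sorting the involutions in each coset of $O_2(M)$ by their numbers of fixed points gives
\[
\nu(X) = \left\{ \begin{array}{ll}
(15+4d,\, 4s+2t,\, 6t) & \mbox{if $M=2^4{:}S_6$} \\
(15+4s+4d,\, 10+4s,\, 6+4d) & \mbox{if $M=2^5{:}S_5$} \\
(7+4k,\, 8+2k,\, 2k) & \mbox{if $M = 2 \times 2^3{:}\Li_3(2)$.}
\end{array}\right.
\]
Here $s,d,t$ refer to $X/O_2(M)$, with $S_6$ acting on the fixed hexad, and $k=i_2(X/O_2(M))$. This gives the four stated values. It also gives the bounds for soluble subgroups of $M$, since $k \leqs 9$ and $m(X)$ is at most $2^4 \cdot 8$, $2^5 \cdot 8$ and $2^3 \cdot 20$ in the three cases.

The parabolic subgroups of the point stabiliser $\Li_3(4){:}2$ fix a pair of points or a hexad, so they are covered by the above. Every other soluble subgroup lies in $A_7$, $A_6.2^2$, $\Li_2(11){:}2$, $S_6$, $\Li_3(2) \times 2$ or $3^2{:}Q_8.2$. A soluble subgroup of one of these groups has at most $21$ involutions and at most $72$ elements of odd order.
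\end{proof}

\subsection{The centraliser of a \cl{2B} involution}\label{ss:cent}

Write $C = N_1 = C_G(z)$, $Q = O_2(C)$ and $V = Q/\la z \ra$, and use bars for images in $C/Q = \Co_2$. We denote the involution classes of $\Co_2$ by \cl{2a}, \cl{2b} and \cl{2c}. They have sizes $56925$, $1024650$ and $28690200$, and traces $-8$, $8$ and $0$ on the Leech lattice $\Lambda$.

\begin{lem}\label{l:mon}
Let $\hat{z} \in \MM$ be an involution with centraliser $\hat{C}=\hat{Q}.\Co_1$, where $\hat{Q} = 2^{1+24}$. Then $\mathcal{T} \cap \hat{C}$ consists of $196560$ elements of $\hat{Q}$, together with $256$ elements above each of the $46621575$ involutions in the smallest class of involutions of $\Co_1$.
\end{lem}

\begin{proof}
The conjugates of $\hat{z}$ in $2.\BB$ form two classes, of sizes $|\cl{2B}|$ and $2|\cl{2D}|$ (see \cite[Table 3]{Bur}). By double counting, $\mathcal{T} \cap \hat{C}$ is a union of two classes, of sizes $196560$ and $256 \cdot 46621575$. The first is smaller than any class of involutions in $\Co_1$. The second is larger than $\hat{Q}$, and its size is divisible by neither of the other two involution class sizes of $\Co_1$.
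\end{proof}

\begin{lem}\label{l:fus}
Let $x \in C$ with $\bar{x}^2=1$. The numbers of elements of $Qx$ in the four involution classes of $G$ are bounded above as follows.
\[
\begin{array}{c|cccc}
\bar{x} & \cl{2A} & \cl{2B} & \cl{2C} & \cl{2D} \\ \hline
1 & 4600 & 93151 & 0 & 4196351 \\
\cl{2a} & 64 & 128 & 32768 & 34816 \\
\cl{2b} & 0 & 256 & 0 & 18432 \\
\cl{2c} & 0 & 0 & 2048 & 4096
\end{array}
\]
In addition, the following hold.
\begin{itemize}
\item[{\rm (i)}] If $\bar{x} \ne 1$, then $\dim [V,x] \geqs 6$.
\item[{\rm (ii)}] The \cl{2B} involutions in $Q \setminus \la z \ra$ form a single $C$-class, of size $2 \cdot 46575$.
\item[{\rm (iii)}] If $x,xz \in \cl{2A}$, then $\bar{x}=1$. If $x,xz \in \cl{2B}$, then $\bar{x}=1$ or $\bar{x} \in \cl{2a}$.
\end{itemize}
\end{lem}

\begin{proof}
If $\bar{x}$ inverts an element $y$ of odd order, then $\dim [V,x] \geqs \frac{1}{2}\dim [V,y]$. Every involution in $\Co_2$ inverts some element $y$ of odd prime order, and $\dim [V,y] \geqs 12$ for all such $y$. Involutions in \cl{2b} and \cl{2c} invert elements of $\Ma_{22}$ of orders $5$ and $11$, with $\dim [V,y]=16$ and $20$. So $\dim[V,x]$ is at least $6$, $8$ and $10$ for the three classes. This proves (i), and Lemma \ref{l:extra} shows that $i_2(Qx)$ is at most
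\begin{equation}\label{e:total}
67584, \quad 18432, \quad 6144
\end{equation}
respectively. Also $i_2(Q) \leqs 2^{22}+2^{11}-1=4196351$.

\step{The class \cl{2A}.} By \eqref{e:lift}, the \cl{2B} involutions in $M_1$ form classes of sizes $|\cl{2A}'|=3968055$ and $|\cl{2B}'| = 3142699560$. By double counting, $\cl{2A} \cap C$ consists of a class of size $4600$, and a class of size $64 \cdot 56925$ whose elements $x$ satisfy $xz \in \cl{2D}$. The first class lies in $Q$ because $4600<56925$. The second does not, since $x$ and $xz$ are not conjugate, and by divisibility it lies above \cl{2a}.

\step{The class \cl{2B}.} Write $2.\BB = C_{\MM}(u)$ and let $\hat{z}$ be the lift of $z$ that is not in $\mathcal{T}$. Then $u \in \hat{Q}$ corresponds to a minimal vector $v$ under the isomorphism $\hat{Q}/\la \hat{z} \ra \cong \Lambda/2\Lambda$, and the preimages of $C$ and $Q$ are $C_{\hat{C}}(u)$ and $C_{\hat{Q}}(u)$. The minimal vectors having inner product $\pm 2$ or $0$ with $v$ give two $\Co_2$-orbits on $V$, of lengths $2300$ and $46575$. The first accounts for the \cl{2A} involutions in $Q$, and the second gives (ii).

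If $\bar{x} \ne 1$, then Lemma \ref{l:mon} gives $2|\cl{2A} \cap Qx|+|\cl{2B} \cap Qx| \leqs 256$, and the left-hand side is zero for $\bar{x} \in \cl{2c}$. If $x \in \cl{2B}$ and $\bar{x} \in \cl{2b}$, then $x$ already has $256$ conjugates under $Q$ that are distinct modulo $\la z \ra$, so $xz \notin \cl{2B}$. This completes the proof of (iii).

\step{The classes \cl{2C} and \cl{2D}.} An involution of $M_2$ outside $2^2 \times F_4(2)$ centralises an element of order $13$, so it is not in \cl{2B}. By \eqref{e:lift} and the fusion in \cite[Lemma 4.8]{Bur}, it follows that $\cl{2B} \cap M_2$ consists of classes of sizes $2 \cdot 69615$ and $4385745$. Hence $\cl{2C} \cap C$ consists of classes of sizes $32768 \cdot 56925$ and $2048 \cdot 28690200$. Neither lies in $Q$. The first lies above \cl{2a} by divisibility, and the second lies above \cl{2c} by \eqref{e:total}. Subtracting from \eqref{e:total} gives the last column.
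\end{proof}

Accordingly, define
\begin{align*}
f(a,b,c) = {} & \frac{(4600+64a)^2}{|\cl{2A}|} + \frac{(93151+128a+256b)^2}{|\cl{2B}|} + \frac{(32768a+2048c)^2}{|\cl{2C}|} \\
& + \frac{(4196351+34816a+18432b+4096c)^2}{|\cl{2D}|}.
\end{align*}

\begin{lem}\label{l:qC}
If $H \leqs C$, then $q_2(H) \leqs f(\nu(\bar{H}))$ and $q_{2'}(H) \leqs 8 \cdot 10^{-13}\, m(\bar{H})^2$.
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{l:fus}. There are two $C$-classes of elements $x$ of order $3$, with
\begin{equation}\label{e:three}
(|Q:C_Q(x)|,\, |C_C(x)|) = (2^{12},\, 2^{11} \cdot 155520) \quad \mbox{or} \quad (2^{18},\, 2^5 \cdot 466560).
\end{equation}
The first lies in \cl{3A}, since a \cl{3B} centraliser has Sylow $2$-subgroups of order $2^{13}$. The second lies in \cl{3B}, since otherwise $z$ would have $25945920$ conjugates in $C_G(x) = 3 \times \Fi_{22}{:}2$, and there is no class of involutions of this size. For larger primes we use $|Q:C_Q(x)| \leqs 2^{22}$. The second bound follows, because each of
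\[
\frac{2^{24}}{2|\cl{3A}|}, \quad \frac{2^{36}}{2|\cl{3B}|}, \quad \frac{2^{44}}{4 \cdot 9.3 \cdot 10^{24}}
\]
is less than $8 \cdot 10^{-13}$.
\end{proof}

\begin{lem}\label{l:co2}
Let $X$ be a soluble subgroup of a maximal subgroup $M$ of $\Co_2$. Then $\nu(X)$ and $m(X)$ are bounded above as in Table \ref{tab:co2}. Consequently $q(H)<1/2$ for every soluble subgroup $H$ of $C$.
\end{lem}

\begin{table}[ht]
\[
\begin{array}{llll} \hline
M & \nu(X) & m(X) & f(\nu(X))+8 \cdot 10^{-13}m(X)^2 \\ \hline
\mbox{$2$-local} & (700,3630,19452) & 331776 & 0.486 \\
\Un_6(2){:}2 & (856,2754,27144) & 106496 & 0.493 \\
\Un_4(3).D_8 & (792,2835,24948) & 29160 & 0.435 \\
\mbox{all others} & (775,3267,4000) & 186624 & 0.376 \\ \hline
\end{array}
\]
\caption{Upper bounds for the soluble subgroups of $\Co_2$}\label{tab:co2}
\end{table}

\begin{proof}
The last assertion follows from the table and Lemma \ref{l:qC}. We consider the eleven classes of maximal subgroups in turn.

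\step{Case 1. $M = 2^{10}{:}\Ma_{22}{:}2$.} This group consists of the monomial maps $\varepsilon_S\pi$ of $\Lambda$, where $\pi \in \Ma_{24}$ preserves $\{1,2\}$ and $\varepsilon_S$ changes the signs on a Golay codeword $S$ disjoint from $\{1,2\}$. The nontrivial sign changes correspond to $77$ words of weight $16$, $330$ of weight $8$ and $616$ of weight $12$.

If $\pi$ is an involution, then $\varepsilon_S\pi$ is an involution precisely when $S^{\pi}=S$. Suppose that $\pi$ fixes an octad $O$ pointwise. The $\pi$-invariant codewords form an $8$-dimensional space, their intersections with $O$ form a Hamming code with weight enumerator $1+14T^4+T^8$, and $\varepsilon_S\pi$ has trace $8-2|S \cap O|$. If $1,2 \in O$, we obtain $16$ involutions of trace $8$ and $48$ of trace $0$. If $\pi$ swaps $1$ and $2$, we obtain $8$ of each of the traces $\pm 8$ and $112$ of trace $0$. If instead $\pi$ has no fixed points, then the invariant codewords form a $6$-dimensional space and we obtain $32$ involutions of trace $0$. So if $Y \leqs \Ma_{22}{:}2$ and $\nu(Y) = (\alpha,\beta,\gamma)$, then
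\[
\nu(2^{10}{:}Y) = (77+8\beta,\; 330+16\alpha+8\beta,\; 616+48\alpha+112\beta+32\gamma).
\]
By Lemma \ref{l:m22} we have $m(X) \leqs 2^{18}$ and
\begin{equation}\label{e:mono}
\nu(X) \leqs (365,1434,8440).
\end{equation}
For later use, let $Y_0,\ldots,Y_3$ be the preimages in $M$ of the four groups listed in Lemma \ref{l:m22}. Then $Y_0$ is a Sylow $2$-subgroup of $\Co_2$, and
\[
\begin{array}{ll}
\nu(Y_0) = (221,1034,4888), & \nu(Y_1) = (797,4170,22936), \\
\nu(Y_2) = (477,2570,13848), & \nu(Y_3) = (477,2186,11928).
\end{array}
\]

\step{Case 2. $M = 2^{1+8}{:}\Sy_6(2)$.} This is the centraliser of a \cl{2a} involution. Since $Y_1$ centralises a sign change of weight $16$, we may assume that it is a subgroup of index $63$ in $M$. It is then the preimage of the stabiliser of a $1$-space. Lemmas \ref{l:comp} and \ref{l:sp6} give $m(X) \leqs 2^8 \cdot 1296=331776$ and
\[
\nu(X) \leqs \tfrac{1}{2}\nu(Y_0)+\tfrac{1}{2}\nu(Y_1) = (509,2602,13912).
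\]

\step{Case 3. $M = (2^4 \times 2^{1+6}).\Li_4(2)$.} This is the centraliser of a \cl{2b} involution, and we may assume that it contains $Y_3$ with index $15$. The image $2^3{:}\Li_3(2)$ of $Y_3$ has $49$ involutions of rank $1$ and $42$ of rank $2$, as does the stabiliser of any $1$-space or $3$-space. The stabiliser of a $2$-space has $33$ and $42$, and irreducible subgroups are covered by Lemma \ref{l:lin}(i). Thus $\nu(X) \leqs \nu(Y_3)$ by Lemma \ref{l:comp}. The same list of subgroups shows that $m(X) \leqs 2^{10} \cdot 288$.

\step{Case 4. $M = 2^{4+10}.(S_5 \times S_3)$.} Here $Y_2$ has index $3$ in $M$, so it is the preimage of $S_5 \times S_2$. The preimage $Y$ of $S_4 \times S_3$ lies in the group of Case 2 (see \cite[Table 2]{Bur}). So we may assume that $X$ is the preimage of $(S_3 \times S_2) \times S_3$ or $5{:}4 \times S_3$. Then $m(X) \leqs 2^{14} \cdot 8$, and Lemma \ref{l:comp} gives
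\[
\nu(X) \leqs \nu(Y)+\tfrac{2}{5}\nu(Y_2) \leqs (700,3630,19452).
\]

In the remaining cases, the fusion of involutions is found by restricting the character of degree $23$, which takes the values $-9$, $7$ and $-1$ on \cl{2a}, \cl{2b} and \cl{2c}.

\step{Case 5. $M = \Un_6(2){:}2$.} There are five classes of involutions, with the following properties.
\begin{equation}\label{e:u6}
\begin{array}{l|ccccc}
|x^M| & 693 & 62370 & 249480 & 6336 & 399168 \\
\mbox{class in $\Co_2$} & \cl{2a} & \cl{2b} & \cl{2c} & \cl{2a} & \cl{2c} \\
\mbox{bound on $\varphi(M,x)$} & 15/63 & 51/1155 & 228/3780 & 36/330 & 42/1386
\end{array}
\end{equation}
Indeed, the first and third classes contain the involutions $b_1$ and $b_3$ of $\Sy_6(2)$, and the other three contain the three classes of $\Ma_{22}{:}2$, in order. So the last row follows from Lemmas \ref{l:phi}, \ref{l:sp6} and \ref{l:m22}, and it gives the bound on $\nu(X)$.

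To bound $m(X)$, we may assume that $X \leqs \Un_6(2)$. In the parabolic subgroups $2^{1+8}{:}\Un_4(2)$, $2^{4+8}{:}(S_3 \times A_5)$ and $2^9{:}\Li_3(4)$, the value of $m(X)$ is at most $2^8 \cdot 324$, $2^{12} \cdot 26 = 106496$ and $2^9 \cdot 192$. For the first bound, note that a soluble subgroup of $\Un_4(2)$ of order greater than $324$ is a maximal subgroup of order $576$ or $648$, and at most half of its elements have odd order. Among the other maximal subgroups of $\Un_6(2)$, the soluble one has order $93312$. Dividing the order of any other by the minimal degree of its nonabelian composition factor gives $|X| \leqs |\Un_5(2)|/165=82944$.

\step{Case 6. $M = \Un_4(3).D_8$.} The character restricts with constituents of degrees $2$ and $21$, and we obtain
\[
\nu(M) = (540+2 \cdot 126,\; 2835,\; 3 \cdot 4536+2 \cdot 5670).
\]
Also $m(X) \leqs |\Un_4(3)|/112 = 29160$.

\step{Case 7. The remaining subgroups.} In ${\rm McL}$ and $\Ma_{23}$ all involutions lie in \cl{2b} and are conjugate into a subgroup $\Ma_{22}$. By Lemma \ref{l:phi}, $X$ contains at most $22275 \cdot 51/1155<1000$ of them. In ${\rm HS}{:}2$, the classes \cl{2a} and \cl{2b} meet $M$ in classes of sizes $1100$ and $5775$, and both of these meet $\Ma_{22}{:}2$. So $\nu(X) \leqs (120,255,4000)$. In these three cases Table \ref{tab:orders} bounds $m(X)$. If $M = 5^{1+2}{:}4S_4$, then $|M|=12000$ and $i_2(M) \leqs 25\, i_2({\rm GL}_2(5)) = 775$.

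Finally, let $M = 3^{1+4}{:}2^{1+4}.S_5$, so $|X| \leqs |M|/5 = 186624$. The group $2^{1+4}$ has $11$ involutions, and each of its other cosets has at most $12$ by Lemma \ref{l:extra}. The central involution of $2^{1+4}$ has $81$ conjugates under $3^{1+4}$. Any other involution has $9$ if it centralises $Z(3^{1+4})$, and $27$ otherwise. Hence $i_2(X) \leqs 81+27(10+9 \cdot 12)=3267$. On the $23$-dimensional module, a \cl{2a} involution has a $7$-dimensional fixed space, while the commutator space of $Z(3^{1+4})$ has dimension $18$. So a \cl{2a} involution cannot invert $Z(3^{1+4})$, and it lies in $3^{1+4}{:}2^{1+4}.A_5$. Therefore $|\cl{2a} \cap X| \leqs 81+9(10+5 \cdot 12)=711$.
\end{proof}

The calculation of $\nu(Y_0)$ also shows that every $2$-subgroup $S$ of $G$ satisfies
\begin{equation}\label{e:sylow}
q_2(S) \leqs f(221,1034,4888)<0.048.
\end{equation}

\subsection{The subgroups $N_2$, $N_3$, $N_5$ and $N_8$}\label{ss:char2}

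\begin{lem}\label{l:four}
Let $E$ be a four-subgroup of $G$ whose involutions lie in \cl{2B}, and suppose that $2^{36}$ divides $|N_G(E)|$. Then $E$ is conjugate to $W_2$, and $E \leqs O_2(C_G(w))$ for all $1 \ne w \in E$.
\end{lem}

\begin{proof}
A Sylow $2$-subgroup $S$ of $N_G(E)$ centralises an involution in $E$, which we may take to be $z$. Then $|Q:Q \cap S| \leqs 2^5$ and $[Q \cap S,E] \leqs \la z \ra$, so $E \leqs Q$ by Lemma \ref{l:fus}(i). By Lemma \ref{l:fus}(ii), all the subgroups satisfying the hypotheses are conjugate. One of them is $W_2$, and $N_2$ is transitive on its involutions.
\end{proof}

The group $R=O_2(N_2)$ has chief factors $W_2$, $D$ and $D^* \otimes W_2$, where $D$ is a $10$-dimensional module for $\Ma_{22}{:}2$ on which an element of order $3$ has a $4$-dimensional fixed space. There are three classes of elements $x$ of order $3$ in $N_2$, according as $Rx$ lies in $S_3$, in $\Ma_{22}$ or in neither factor. The respective values of $|R:C_R(x)|$ are $2^{22}$, $2^{18}$ and $2^{22}$.

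\begin{lem}\label{l:three}
The first two of these classes lie in \cl{3A} and the third lies in \cl{3B}. If $x \in N_2$ has order $3$ and normalises a $2$-subgroup $P$ of $N_2$, then $|P:C_P(x)|$ is at most $2^{24}$ if $x \in \cl{3A}$, and at most $2^{28}$ if $x \in \cl{3B}$.
\end{lem}

\begin{proof}
Elements in the first two classes have centralisers of order divisible by $11$ and $2^{14}$ respectively, so they are not in \cl{3B}. Choose $y \in N_8$ of order $9$, mapping into $\Sy_6(2)<\Sy_8(2)$. Then $y^3$ stabilises a totally isotropic $2$-space of $W_8$, so it lies in a conjugate of $N_2$ by Lemma \ref{l:four}. The structure of $N(\cl{3A})$ shows that a \cl{3A} element is not a cube, so $y^3 \in \cl{3B}$. This identifies the third class.

The index of the centraliser of $x$ in $PR/R$ is a power of $4$ dividing $|\Ma_{22}|$. So it is at most $2^6$, and it is $1$ for the first class. The bounds follow.
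\end{proof}

In the next two proofs we use the following numerical observation. Suppose that $H$ has at most $2^{40}$ elements of prime order greater than $3$, and that
\begin{equation}\label{e:odd}
|\cl{3A} \cap H| \leqs 44 \cdot 2^{24}, \qquad |\cl{3B} \cap H| \leqs 44 \cdot 2^{28}.
\end{equation}
Then $q_{2'}(H)<0.06$.

\begin{lem}\label{l:N2}
If $H \leqs N_2$ is soluble, then $q(H)<1/2$.
\end{lem}

\begin{proof}
We may assume that $z \in W_2$ and $H = R.(X \times S_3)$, where $X \leqs \Ma_{22}{:}2$. Since $m(X) \leqs 256$, Lemma \ref{l:three} and the observation above give $q_{2'}(H)<0.06$.

Put $H_0 = H \cap C$. Its image in $\Co_2$ fixes $W_2/\la z \ra$, so it lies in $2^{10}{:}\Ma_{22}{:}2$ and satisfies \eqref{e:mono}. For an involution class $\CC$ we have $|\CC \cap H| = n_1+3n_2$, where $n_1$ counts the elements of $\CC \cap H_0$ that centralise $W_2$ and $n_2$ counts the rest. An element $x$ of the second kind is $W_2$-conjugate to $xz$. So Lemma \ref{l:fus}, including part (iii), gives
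\begin{align*}
|\cl{2A} \cap H| & \leqs 3 \cdot 4600+64 \cdot 365 = 37160, \\
|\cl{2B} \cap H| & \leqs 3(93151+128 \cdot 365)+256 \cdot 1434 = 786717, \\
|\cl{2C} \cap H| & \leqs 3 \cdot 29245440, \qquad |\cl{2D} \cap H| \leqs 3 \cdot 77905919.
\end{align*}
Hence $q_2(H)<0.36$.
\end{proof}

\begin{lem}\label{l:Nk}
If $H$ is a soluble subgroup of $N_3$, $N_5$ or $N_8$, then $q(H)<1/2$.
\end{lem}

\begin{proof}
Say $H \leqs N_k$. Suppose first that $W_k$ has an irreducible $H$-submodule $U$ which, if $k=8$, is totally isotropic. Put $d=\dim U$. Each four-subgroup of $U$ is normalised by a Sylow $2$-subgroup of $N_k$, so it is conjugate to $W_2$ by Lemma \ref{l:four}. By Lemmas \ref{l:co2} and \ref{l:N2}, we may therefore assume that $d \geqs 3$.

The stabiliser $P$ of $U$ in $N_k$ satisfies $P/O_2(P) = \Li_d(2) \times Y$, where $Y = S_3$ or $S_5$ if $d=3$, and $Y=1$ otherwise. We may assume that $H$ is the preimage of $X_1 \times X_2$, where $X_1$ is one of the groups in Lemma \ref{l:lin}(i) and $X_2$ is a maximal soluble subgroup of $Y$.

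If $d$ is odd, then so is $|X_1|$. A Sylow $2$-subgroup of $S_5$ has $2$ single and $3$ double transpositions, and one of $\Li_4(2)$ has $17$ involutions of rank $1$ and $10$ of rank $2$. So in all cases Lemma \ref{l:comp} applies with a Sylow $2$-subgroup of $P$ and $\lambda=3$. By \eqref{e:sylow}, we get $q_2(H)<9 \cdot 0.048 = 0.432$.

An element of order $3$ in $H$ normalises a four-subgroup of $U$, and $O_2(H)$ centralises $U$. So Lemma \ref{l:three} applies to $O_2(H)$. Since $i_3(H/O_2(H)) \leqs 44$, this gives \eqref{e:odd}. The number of elements of larger prime order is at most $6 \cdot 2^{37}$, $4 \cdot 2^{35}$ and $154 \cdot 2^{30}$ for $d=3$, $4$ and $5$. Thus $q(H)<0.432+0.06<1/2$.

It remains to consider the case where $k=8$ and $H$ fixes no nonzero totally isotropic subspace. The image $X$ of $H$ in $\Sy_8(2)$ then satisfies Lemma \ref{l:lin}(ii). Consider a Sylow $2$-subgroup $S$ of the parabolic subgroup $2^{10}{:}\Li_4(2)$, and identify $2^{10}$ with the space of symmetric $4 \times 4$ matrices. This space contains $15$, $35$, $105$, $420$, $28$ and $420$ elements of the six involution classes $b_1$, $a_2$, $c_2$, $b_3$, $a_4$ and $c_4$. Each of the ten rank $2$ involutions in $S \cap \Li_4(2)$ lies in $a_4$ and has $16$ conjugates under $2^{10}$, so $|a_4 \cap S| \geqs 188$. Hence Lemma \ref{l:comp} again applies with $\lambda=3$, and $q_2(H)<0.432$.

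The nontrivial chief factors in $O_2(N_8)$ are the natural and spin modules. If $x$ has order $3$ and $\dim [W_8,x] = 2,4,6,8$, then its commutator space on the spin module has dimension $16,8,12,10$. So $i_3(H) \leqs 2^{18} \cdot 3888$, and there are at most $2^{25} \cdot 3888$ elements of larger prime order. This gives $q_{2'}(H)<0.05$.
\end{proof}

\subsection{Odd-local subgroups}\label{ss:odd}

\begin{lem}\label{l:AB}
Let $H$ be a soluble subgroup of $G$ with $O_3(H) \ne 1$ or $O_2(H)=1$. Then $|\cl{2A} \cap H| \leqs 46642$ and $|\cl{2B} \cap H| \leqs 578097$.
\end{lem}

\begin{proof}
Suppose that $O_2(H) = O_3(H)=1$. Then each involution in $H$ inverts an element of prime order $r \geqs 5$ in the Fitting subgroup. A \cl{2A} involution cannot do so, as \cl{2A} is a class of $\{3,4\}$-transpositions. For \cl{2B} involutions, \eqref{e:const} shows that $r=5$ and that at most five of them invert a given element. So $|\cl{2B} \cap H| \leqs 5^7$.

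From now on, let $A \ne 1$ be a normal elementary abelian $3$-subgroup of $H$. We first count involutions in the normalisers of subgroups of order $3$. By \eqref{e:const}, no involution in \cl{2A} or \cl{2B} inverts a \cl{3B} element. We apply double counting, using \eqref{e:three} and the classes of elements of order $3$ in $M_1$ (see \cite[Lemma 4.10]{Bur}). This shows that $N(\cl{3B})$ contains $1620$ elements of \cl{2A} and $4374$ of \cl{2B}. It also shows that the factor $F=\Fi_{22}{:}2$ of $N(\cl{3A})$ contains $3510+61776$ elements of \cl{2A} and $1216215$ of \cl{2B}.

Let $\tau$ be an involution in the factor $S_3$ of $N(\cl{3A})$. Then $\tau \in \cl{2A}$, and by \cite[Table 5]{Bur} the subgroup $\la \tau \ra \times F$ of $C_G(\tau)$ contains $65287$ elements of \cl{2A} and $1219725$ of \cl{2B}. So $\tau$ is the only \cl{2A} element in $\tau F$, and the \cl{2B} elements in $\tau F$ are the products of $\tau$ with the $3510$ transpositions of $\Fi_{22}$.

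Each \cl{2A} element of $F$ commutes with a transposition $y$ other than itself, so it maps to an involution in $C_F(y)/\la y \ra = \Un_6(2){:}2$. Each \cl{2B} element of $F$ is a product of two commuting transpositions, and for a third transposition $y$ commuting with both it maps to the class of size $62370$. By Lemma \ref{l:phi} and \eqref{e:u6}, a soluble group that normalises a subgroup of order $3$ therefore contains at most
\begin{equation}\label{e:n3}
3+\tfrac{5}{21} \cdot 65286 \quad \mbox{and} \quad 10530+\tfrac{51}{1155} \cdot 1216215
\end{equation}
elements of \cl{2A} and \cl{2B}, respectively.

Now let $t \in H$ lie in \cl{2A} or \cl{2B}, and suppose that $1 \ne v \in [A,t]$. Then $v \in \cl{3A}$. In $N_G(\la v \ra)$ we have $t = \tau y$, where $y$ is trivial if $t \in \cl{2A}$ and a transposition if $t \in \cl{2B}$. Moreover $[A,t] = \la v \ra \times A_0$, where $A_0 \leqs \Fi_{22}$ is inverted by $y$. If a transposition inverts a subgroup of order $3$ in $\Fi_{22}$, then it lies in the first factor of the normaliser $S_3 \times \Un_4(3){:}2$ of that subgroup. So $|A_0| \leqs 3$.

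Thus $|[A,t]|$ is at most $3$ for $t \in \cl{2A}$ and at most $9$ for $t \in \cl{2B}$. It follows that $t$ normalises at least $1/3$, respectively $1/9$, of the subgroups of order $3$ in $A$. Averaging over these subgroups and using \eqref{e:n3} gives the result.
\end{proof}

\begin{lem}\label{l:oddloc}
Let $H$ be as in Lemma \ref{l:AB}. If $|H| \leqs 2.8 \cdot 10^8$, or if $H$ normalises a subgroup of order $3$, then $q(H)<1/2$.
\end{lem}

\begin{proof}
The classes \cl{2A} and \cl{2B} contribute less than $0.19$. Suppose that $|H| \leqs 2.8 \cdot 10^8$. Since $H$ is not a nontrivial elementary abelian $2$-group, we have $i_2(H) \leqs \frac{3}{4}|H|$, and so $q(H)<0.19+0.282+0.004$. By Table \ref{tab:orders}, this covers the subgroups of $N(\cl{3A})$.

Suppose that $H \leqs N(\cl{3B})$. An involution has at most $3^6$ conjugates under $3^{1+8}$, unless it acts as $-1$ on $3^8$. As $i_2(\Un_4(2).2)=891$, we get $i_2(H) \leqs 3^8+3^6 \cdot 2^7 \cdot 892$. Proper subgroups of $\Un_4(2)$ have order at most $960$, so $m(H) \leqs 3^9 \cdot 2^6 \cdot 960$. Hence $q(H)<0.19+0.05+0.07$.
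\end{proof}

\begin{lem}\label{l:O2}
If $H$ is maximal among the soluble subgroups of $G$ and $O_2(H)=1$, then $q(H)<1/2$.
\end{lem}

\begin{proof}
By Lemma \ref{l:oddloc}, we may assume that $|H|>2.8 \cdot 10^8$ and that $H$ normalises no subgroup of order $3$. By maximality, $H$ normalises no nontrivial $2$-subgroup. Put $T = {\rm P}\Omega_8^+(3)$. The maximal subgroups of $G$ that could contain $H$ are
\[
\Fi_{23}, \quad T{:}S_4, \quad {\rm Th}, \quad {\rm HN}{:}2, \quad (3^2{:}D_8 \times \Un_4(3).2^2).2, \quad 5{:}4 \times {\rm HS}{:}2.
\]
The soluble subgroups of the last four are too small. In $\Fi_{23}$, the candidates are $T{:}S_3$, $\Sy_8(2)$, $[3^{10}].(2 \times \Li_3(3))$ and $S_{12}$. Soluble subgroups of the last three have index at least $255$, $13$ and $12$, so they are also too small. Thus $H \leqs {\rm Aut}(T)$ and $|H \cap T|>1.1 \cdot 10^7$.

No soluble subgroup of a non-parabolic maximal subgroup of $T$, or of a proper Levi subgroup, is this large. So $O_3(H \cap T) \ne 1$, and $H$ normalises a proper parabolic subgroup $P$ of $T$ by the Borel--Tits theorem. If $P$ lay in a maximal parabolic subgroup corresponding to the central node, then $H$ would normalise the centre of the unipotent radical of the latter, which has order $3$. So the Levi factor of $P$ has type $A_1$, $A_2$ or $A_3$. In the first two cases $|H \cap T| \leqs 2^4 \cdot 3^{12}<10^7$. In the last case $P = 3^6{:}\Li_4(3)$ and
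\[
|H| \leqs 8 \cdot 3^6 \cdot |\Li_4(3)|/130 < 2.8 \cdot 10^8.
\]
Both conclusions are contradictions.
\end{proof}

\subsection{The subgroups $M_1$, $M_2$ and $M_3$}\label{ss:rest}

\begin{lem}\label{l:M23}
If $H$ is a soluble subgroup of $M_2$ or $M_3$, then $q_2(H)<0.33$ and $m(H)<1.1 \cdot 10^9$. In particular, $q(H)<1/2$.
\end{lem}

\begin{proof}
The group ${}^2F_4(2)$ has two classes of involutions, of sizes $1755$ and $11700$. The second meets a subgroup $A_5<\Li_2(25)$, and $\varphi(A_5,x)=1/3$ for an involution $x$. So if $H \leqs M_3$, then $i_2(H)<10(1+1755+3900)$ and $q_2(H)<0.24$. Also $|M_3|<10^9$.

Now let $H \leqs M_2$. The involution classes of $F_4(2)$ have sizes $69615$, $69615$, $4385745$ and $350859600$, and they contain the classes $b_1$, $a_2$, $c_2$ and $b_3$ of a Levi subgroup $\Sy_6(2)$. So $\varphi$ is at most $5/21$ on the first three and at most $228/3780$ on the last. The $92123136$ outer involutions of $F_4(2){:}2$ are conjugate, and a subgroup $2 \times A_5$ of $2 \times {}^2F_4(2)$ shows that $\varphi \leqs 1/3$ on this class. Each outer involution has at most two involutory preimages in $M_2$.

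Double counting gives $|\cl{2A} \cap M_2| = 2+139230$, and we saw in Lemma \ref{l:fus} that $|\cl{2B} \cap M_2| = 4524975$. All these elements lie in $2^2 \times F_4(2)$, and only two lie in $2^2$. Therefore
\[
|\cl{2A} \cap H| \leqs 33152, \qquad |\cl{2B} \cap H| \leqs 1077375,
\]
\[
i_2(H) \leqs 4(1+1077375+21162960)+2 \cdot 30707712,
\]
and $q_2(H)<0.33$. The only maximal subgroups of $F_4(2)$ of order at least $1.1 \cdot 10^9$ have shape $[2^{15}]{:}\Sy_6(2)$ or $\Sy_8(2)$. Their soluble subgroups have index at least $120$, and the bound on $m(H)$ follows.
\end{proof}

\begin{lem}\label{l:M1}
If $H \leqs M_1$ is soluble, then $q(H)<1/2$.
\end{lem}

\begin{proof}
We may assume that $H$ contains $Z = Z(M_1)$. We use the classification \cite{WilE6} of the maximal subgroups of ${}^2E_6(2)$ and ${}^2E_6(2){:}2$, with the notation of \cite[Section 4.1]{Bur}. Suppose first that $H$ lies in a maximal subgroup $M \ne 2.{}^2E_6(2)$ of $M_1$.

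If $M/Z$ is a parabolic subgroup $P_2$, $P_4$ or $P_{3,5}$, then it has a normal subgroup of order $2$, $4$ or $8$ whose nontrivial elements lie in $\cl{2A}'$. By \eqref{e:lift}, the preimage of this subgroup is elementary abelian, and a product of two commuting \cl{2B} involutions is never in \cl{2A}. So the \cl{2B} involutions in the preimage, together with the identity, form a normal subgroup $W$ of $M$. Each four-subgroup of $W$ is normalised by a Sylow $2$-subgroup of $M_1$, which has order $2^{38}$. Taking $z \in W$, we get $W \leqs Q$ from Lemma \ref{l:four}, so $\la M,Q \ra \leqs N_G(W)$. Since no \cl{2A} involution centralises $Q$, the group $N_G(W)$ lies in no conjugate of $M_1$. By Lagrange's theorem it lies in no conjugate of $M_2$ or $M_3$. So it lies in a conjugate of some $N_k$, and we have dealt with these groups.

Next consider $P_{1,6}$. The normal subgroup $2^9$ of $N_8$ is a nonsplit extension of $W_8$ by a trivial module, so it contains an involution whose centraliser in $N_8$ is $2^{9+16}.{\rm O}_8^-(2)$. The order of this group is divisible by $2^{38} \cdot 17$. So the involution lies in \cl{2A} and the group is conjugate to the preimage of $P_{1,6}$. Hence Lemma \ref{l:Nk} applies.

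If $O_3(M) \ne 1$, then $M$ has a normal subgroup of order $3$ or $|M|=3483648$, and we apply Lemma \ref{l:oddloc} to $HO_3(M)$. If $M/Z = F_4(2) \times 2$, then $M$ lies in a conjugate of $M_2$. If $M/Z$ is $\Un_3(8){:}6$ or $(\Li_3(2) \times \Li_3(4){:}2).2$, then $i_2(M/Z)$ is at most $14535$ or $50 \cdot 1052$, respectively. Each coset of $Z$ contains at most one \cl{2A} element and $|M|<7 \cdot 10^7$, so $q(M)<0.21$.

For the three remaining subgroups, \cite[Table 5]{Bur} gives the following numbers of involutions in $M$. The last column bounds $m(H)$.
\[
\begin{array}{l|cccc|c}
M/Z & \cl{2A} & \cl{2B} & \cl{2C} & \cl{2D} & m(H) \\ \hline
{\rm O}_{10}^-(2) & 20164 & 793815 & 36757748 & 79943000 & 1.3 \cdot 10^9 \\
{\rm SO}_7(3) & 730 & 22464 & 309960 & 995085 & 1.4 \cdot 10^7 \\
\Fi_{22}{:}2 & 65287 & 1219725 & 41760576 & 115887915 & 1.1 \cdot 10^7
\end{array}
\]
Here we use Table \ref{tab:orders}, and the fact that soluble subgroups of $\Omega_{10}^-(2)$ and $\Omega_7(3)$ have index at least $19635$ and $351$. So $q(H)$ is less than $0.2$, $0.001$ and $0.491$ in the three cases.

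Finally, suppose that there is no such $M$. Then $H/Z$ lies in a maximal subgroup $F_4(2)$ or $\Fi_{22}$ of ${}^2E_6(2)$, and an automorphism of ${}^2E_6(2)$ maps it into one of the groups $F_4(2) \times 2$ or $\Fi_{22}{:}2$ considered above. Automorphisms preserve the three classes of involutions. So by \eqref{e:lift}, replacing $H/Z$ by its image changes neither $q_2(H)$ nor $m(H)$. In both cases our estimate used only these two quantities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:baby}]
We may assume that $H$ is maximal among the soluble subgroups of $G$. If $O_2(H)=1$, apply Lemma \ref{l:O2}. Otherwise $H$ is conjugate to a subgroup of one of the eight maximal $2$-local subgroups, and the result follows from Lemmas \ref{l:co2}, \ref{l:N2}, \ref{l:Nk}, \ref{l:M23} and \ref{l:M1}.
\end{proof}

\section{Proof of Theorem \ref{t:main2}, $G = \MM$}\label{s:monster}

In this section class labels refer to $G=\MM$, so $\cl{2A}=\mathcal{T}$. We have
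\[
|\cl{2A}|>9.7 \cdot 10^{19}, \qquad |\cl{2B}|>5.79 \cdot 10^{27}, \qquad |\cl{3A}|>2.14 \cdot 10^{29},
\]
and every other class of elements of prime order has size greater than $5 \cdot 10^{35}$.

\begin{thm}\label{t:monster}
If $H$ is a soluble subgroup of $\MM$, then $q(H)<1/2$.
\end{thm}

We begin with the involution centralisers.

\begin{lem}\label{l:mcent}
If $X$ is a soluble subgroup of $G$ that centralises an involution, then $|\cl{2A} \cap X|<4.3 \cdot 10^7$ and $i_2(X)<7.1 \cdot 10^{11}$.
\end{lem}

\begin{proof}
By Theorem \ref{t:baby}, a soluble subgroup of $\BB$ contains fewer than $(|\CC|/2)^{1/2}$ elements of each involution class $\CC$. So if $X \leqs 2.\BB$, then $|\cl{2A} \cap X|<2.6 \cdot 10^6$ and $i_2(X)<1.5 \cdot 10^9$.

Now let $X \leqs 2^{1+24}.\Co_1$. The smallest class of involutions in $\Co_1$ contains the class \cl{2b} of $\Co_2$. By Lemmas \ref{l:phi} and \ref{l:co2}, the image of $X$ contains at most $46621575 \cdot 3630/1024650 = 165165$ of its elements. So Lemma \ref{l:mon} gives $|\cl{2A} \cap X| \leqs 196560+256 \cdot 165165$. An involution in this class has an $8$-dimensional commutator space on $\Lambda/2\Lambda$, and for the other two classes the dimension is $12$. By Lemma \ref{l:extra} and Table \ref{tab:orders},
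\[
i_2(X) \leqs 2^{24}+2^{12}+(2^{16}+2^{12}) \cdot 165165+2^{13} \cdot 8.5 \cdot 10^7<7.1 \cdot 10^{11}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:monster}]
We may assume that $H$ is maximal among the soluble subgroups of $G$. Put $n = |\cl{2A} \cap H|$.

\step{Case 1. $|H| \leqs 2 \cdot 10^{13}$.} We count pairs of \cl{2A} involutions in $H$, in the manner of Brauer and Fowler. Using Lemma \ref{l:mcent} for the commuting pairs and \eqref{e:const} for the others, we get
\[
n^2 \leqs 4.3 \cdot 10^7\, n+920808\,|H|.
\]
So $n<4.4 \cdot 10^9$ and $q(H) \leqs n^2/|\cl{2A}|+|H|^2/|\cl{2B}|<0.2+0.07$.

\step{Case 2. $|H|>2 \cdot 10^{13}$.} By \cite{DLP}, the maximal subgroups of $G$ of order greater than $2 \cdot 10^{13}$ that are not $2$-local are
\[
3.\Fi_{24}, \quad 3^{1+12}.2{\rm Suz}.2, \quad S_3 \times {\rm Th}, \quad (D_{10} \times {\rm HN}).2,
\]
\[
3^8.\Omega_8^-(3).2, \quad (3^2{:}2 \times {\rm P}\Omega_8^+(3)).S_4, \quad 3^{2+5+10}.(\Ma_{11} \times 2S_4).
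\]
None of them contains $H$. For the first four this follows from Table \ref{tab:orders}. For the others, note that soluble subgroups of $\Omega_8^-(3)$, ${\rm P}\Omega_8^+(3)$ and $\Ma_{11}$ have index at least $10^4$, $1080$ and $11$. So $H$ lies in one of the maximal subgroups $M$ below, and it contains $R=O_2(M)$:
\[
2.\BB, \quad 2^2.{}^2E_6(2){:}S_3, \quad 2^{1+24}.\Co_1, \quad 2^{2+11+22}.(\Ma_{24} \times S_3),
\]
\[
2^{3+6+12+18}.(\Li_3(2) \times 3S_6), \quad 2^{5+10+20}.(S_3 \times \Li_5(2)), \quad 2^{10+16}.\Omega_{10}^+(2).
\]

Each $M$ has a nontrivial normal elementary abelian $2$-subgroup $A$ of order at most $2^{10}$. An involution $t \in H$ satisfies $|C_A(t)| \geqs |A|^{1/2}$, so it centralises at least $1/33$ of the involutions in $A$. Averaging over these and applying Lemma \ref{l:mcent}, we get $n<33 \cdot 4.3 \cdot 10^7$ and $i_2(H)<33 \cdot 7.1 \cdot 10^{11}$. Hence $q_2(H)<0.12$.

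We claim that $i_3(H) \leqs 2.85 \cdot 10^{15}/8$. For the first two groups $M$, Table \ref{tab:orders} gives $|H| \leqs 6 \cdot 3 \cdot 10^{13}$, which is enough. In $\Co_1$ there are $1545600$ elements of order $3$ with no nonzero fixed vector on $\Lambda/2\Lambda$, and the others fix a space of dimension at least $6$. So for the third group $i_3(H) \leqs 2^{24} \cdot 1545600+|H|/2^7$, which is also enough.

For the last four groups it suffices to show that $|C_R(x)| \geqs 8$ for each $x \in M$ of order $3$, since then $i_3(H) \leqs |H|/8$. We take them in order.
\begin{itemize}
\item[(a)] The fixed space of $x$ on the $11$-dimensional factor has dimension at least $3$.
\item[(b)] Either $x$ centralises the factor $2^3$, or it acts freely on that factor, and hence on the factor $2^{18} = 2^3 \otimes 2^6$, where its fixed space has dimension $6$.
\item[(c)] The fixed space of $x$ on the $10$-dimensional factor, which is an exterior square, has dimension at least $4$.
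\item[(d)] Either the fixed space of $x$ on the natural module has dimension at least $4$, or it has dimension $2$ and the fixed space on the half-spin module has dimension $6$.
\end{itemize}
This proves the claim. So \cl{3A} contributes less than $0.3$ to $q(H)$. The other classes of odd prime order contribute at most $|H|^2/(5 \cdot 10^{35})<10^{-4}$, and therefore $q(H)<0.43$.
\end{proof}

Theorem \ref{t:main2} now follows from Lemma \ref{l:prob} and Theorems \ref{t:baby} and \ref{t:monster}. Combining it with \cite[Theorem 2(i)]{Bur} gives Theorem \ref{t:main1}.

\end{document}
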